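\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Adm}{\mathcal A}
\newcommand{\ulim}{\lim\nolimits_{\mathfrak u}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Pat}{\operatorname{Pat}}

\title{Transitive Actions without Equivariant Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
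We apply the globalization of confluent partial actions to a question of
Furstenberg and Scarr, who asked whether every transitive continuous
action on a Tychonoff space can be compactified. The answer is negative.
For every Polish group $H$ that is not locally compact, the product of
$H$ with a countable discrete free group acts freely and transitively on
a separable metrizable space whose only equivariant compactification is a
point. There is also such an action of a countable group on the
rationals. An auxiliary space in the construction solves Smirnov's
problem for every Polish group that can have a solution: a Polish group
acts on the topological space $\ell_2$ with no non-trivial equivariant
compactification iff it is not locally compact.

\medskip
\noindent\emph{Key words:} Equivariant compactification, transitive
action, partial action, globalization, Polish group

\noindent\emph{2020 MSC:} 54H15, 54D35, 22F05, 54H11
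\end{abstract}

\section*{Introduction}

One of the basic extension problems for transformation groups is whether
a continuous action of a group $G$ on a Tychonoff space $X$ extends to a
continuous action on a compact Hausdorff superspace. If it does, $X$ is
called \emph{compactifiable} (or \emph{$G$-Tychonoff}). The problem is
due to de Vries~\cite{deVries75}, who proved that all Tychonoff
$G$-spaces are compactifiable if $G$ is locally compact~\cite{deVries78}.
For arbitrary $G$, coset spaces and isometric actions are compactifiable
(cf.~\cite{Meg07,Meg22}). The first counterexample was Megrelishvili's
fan~\cite{Meg88}. Megrelishvili and Scarr~\cite{MegScarr98} then found a
counterexample for each second countable group that is not locally
precompact. Smirnov asked for an extreme one: a Tychonoff $G$-space with
more than one point on which every continuous equivariant map into a
compact Hausdorff $G$-space is constant. We call this a \emph{Smirnov
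space}. Pestov~\cite{Pestov17} made the rationals into a Smirnov space for
a specially constructed countable metrizable group.

The spaces of Megrelishvili and Pestov have many orbits. Furstenberg and
Scarr asked whether $X$ must be compactifiable when the action is
\emph{transitive}; the question is recorded in the problem
survey~\cite{Meg07}. Such a space is a continuous bijective image of a
coset space, and by the Effros theorem the answer is positive if $G$ is
Polish and $X$ is metrizable and non-meagre. Pestov's construction also
leaves open whether a Smirnov space can be a Polish space acted on by a
Polish group. We are not aware of an earlier answer to either question.

Here, we settle both. Let $H$ be any separable metrizable group that is
not locally precompact, and let $F$ be the discrete free group of
countably infinite rank. We show that $H\times F$ acts freely and
transitively on a separable metrizable Smirnov space
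(Theorem~\ref{thm:transitive}). It follows that familiar groups such as
the infinite symmetric group have free transitive actions that are not
compactifiable. If $H$ is Polish, then moreover $H$ itself has a Smirnov
space homeomorphic to $\ell_2$ (Theorem~\ref{thm:hilbert}). By de Vries'
theorem, the hypothesis on $H$ cannot be weakened within the class of
Polish groups.

Transitivity is obtained by the method of Megrelishvili and
Schr\"oder~\cite{MS04}, which subsumes Shimrat's homogeneous
extension~\cite{Shimrat54}. One declares that any point of a given
configuration can be moved to any other, globalizes the resulting partial
action, and controls the globalization through the normal forms supplied
by confluence. Our configuration is an obstruction to compactifiability.
It is modelled on the chains of small moves in the fan~\cite{Meg88}, and,
as in~\cite{Pestov17}, the points used in one obstruction are in turn
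subjected to further ones. The difficulty is that in a transitive space,
every point occupies every position of the configuration at once, and the
action of $H$ must remain jointly continuous. We deal with this by
recursion over normal forms, mapping the globalization into a cone of
measure-valued functions on $H$ in which a copy of the configuration can
be started from any position.

\section{Confluence and Labellings}\label{sec:labellings}

We begin with the combinatorial part of the construction, which involves
no topology. Let $I$ be a countably infinite set with a distinguished
element $0$. Let $F$ be the free group on generators $s_i$, $i\in
I\setminus\{0\}$, and put $s_0=e$. The generators and their inverses are
called \emph{letters}. A letter $t$ acts on $I$ as a partial map which is
defined at a single point $\inn(t)$, with value $\out(t)$; namely,
\[
\inn(s_i)=\out(s_i^{-1})=0,\qquad \out(s_i)=\inn(s_i^{-1})=i .
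\]
This generates a partial action of $F$ on $I$. As in
\cite[Section~2]{MS04}, its \emph{globalization} is the set of pairs
$(w,i)$, where $w$ is a word and $i\in I$, modulo the equivalence
generated by the reduction rules
\[
(wtt^{-1}w',i)\to(ww',i),\qquad (wt,\inn(t))\to(w,\out(t)).
\]
The group $F$ acts by left multiplication on the first component. A pair
$(u,i)$ is \emph{normal} if no rule applies to it, i.e.\ if $u$ is reduced
and does not end in a letter $t$ with $\inn(t)=i$. We identify elements of
$F$ with reduced words. The first claim below is a case of the confluence
of partial actions of free groups noted in~\cite{MS04}.

\begin{proposition}\label{prop:normal}
Every pair is equivalent to exactly one normal pair. The map
$(w,i)\mapsto ws_i$ induces an equivariant bijection from the
globalization onto $F$.
\end{proposition}
\begin{proof}
The rules shorten words. By Newman's Lemma (cf.~\cite{MS04}), it suffices
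to check that overlapping reductions can be joined. The two cancellations
in $tt^{-1}t$ give the same word. The pair $(wt^{-1}t,\inn(t))$ reduces to
$(w,\inn(t))$ and to $(wt^{-1},\out(t))$, and the latter reduces to the
former. There are no other overlaps.

Both rules preserve the product $ws_i$, and $(w,i)$ is equivalent to
$(ws_i,0)$. This proves the second claim.
\end{proof}

Thus $F$ is covered by copies $\{us_i\mid i\in I\}$ of $I$. We shall need
maps on $F$ that have a prescribed form on each copy.

\begin{definition}
Let $C$ be a set and $\Adm$ a set of maps $I\to C$. A map $\xi:F\to C$ is
an \emph{$\Adm$-labelling} if $i\mapsto\xi(us_i)$ belongs to $\Adm$ for
each $u\in F$. We call $\Adm$ \emph{flexible} if for all $i\in I$ and
$x\in C$ there is $\varphi\in\Adm$ with $\varphi(i)=x$.
\end{definition}

\begin{proposition}\label{prop:label}
Let $\Adm$ be flexible. Suppose that maps $\varphi_u\in\Adm$ are given for
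all prefixes $u$ of some reduced word (possibly empty), and that
\begin{equation}\label{eq:match}
\varphi_{ut}(\inn(t))=\varphi_u(\out(t))
\end{equation}
whenever $ut$ is such a prefix. Then there is an $\Adm$-labelling $\xi$
with $\xi(us_i)=\varphi_u(i)$ for all these $u$ and all $i\in I$.
\end{proposition}
\begin{proof}
By flexibility and recursion on length, we can choose $\varphi_u\in\Adm$
for the remaining $u\in F$ so that (\ref{eq:match}) holds for every
reduced word $ut$. By Proposition~\ref{prop:normal}, we may define
$\xi(us_i)=\varphi_u(i)$ for normal pairs $(u,i)$. This equation then
holds for all $u\in F$ and $i\in I$, by induction on the length of $u$.
Indeed, a pair with reduced first component that is not normal has the
form $(u't,\inn(t))$. It reduces to $(u',\out(t))$, and (\ref{eq:match})
applies.
\end{proof}

The next result will be used to make stabilizers trivial.

\begin{definition}\label{def:separating}
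A family of pairwise disjoint sets $C_\lambda\subset C$ is
\emph{separating} for $\Adm$ if the following hold for all $i,i'\in I$:
\begin{enumerate}
\item For $x\in C_\lambda$, there is $\varphi\in\Adm$ with $\varphi(i)=x$
and $\varphi(i')\in C_\lambda$.
\item If $i\ne i'$, then there are $\lambda\ne\lambda'$ and
$\varphi\in\Adm$ with $\varphi(i)\in C_\lambda$ and $\varphi(i')\in
C_{\lambda'}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:separate}
Let $\Adm$ be flexible, with separating family $(C_\lambda)$, and let
$w\in F\setminus\{e\}$. Then there are an $\Adm$-labelling $\xi$ and $u\in
F$ such that $\xi(u)$ and $\xi(uw)$ lie in different members of the
family.
\end{proposition}
\begin{proof}
For a reduced word $w'$ with first letter $t$, put $\ex(w')=\out(t)$, and
put $\ex(e)=0$. There is $i\in I$ with $\ex(s_iw)\ne i$: take $i=0$ if $w$
begins with a generator, and otherwise take the $i$ for which $w$ begins
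with $s_i^{-1}$.

Let $s_iw$ have reduced form $t_1\dots t_m$. For $0\le r\le m$, put
$u_r=t_1\dots t_r$ and $k_r=\ex(t_{r+1}\dots t_m)$. Since $k_0\ne i$, there
is $\varphi_e\in\Adm$ with $\varphi_e(i)\in C_\lambda$ and
$\varphi_e(k_0)\in C_{\lambda'}$, where $\lambda\ne\lambda'$. By
Definition~\ref{def:separating}~(i), we can successively choose
$\varphi_{u_r}\in\Adm$ such that
\[
\varphi_{u_r}(\inn(t_r))=\varphi_{u_{r-1}}(k_{r-1})
\quad\text{and}\quad \varphi_{u_r}(k_r)\in C_{\lambda'} .
\]
As $k_{r-1}=\out(t_r)$, Proposition~\ref{prop:label} applies. Since
$k_m=0$, the resulting labelling satisfies $\xi(s_iw)\in C_{\lambda'}$,
while $\xi(s_i)\in C_\lambda$.
\end{proof}

\section{Chains and Bridges}\label{sec:bridges}

We now describe the obstruction that is to be placed on each copy of $I$.

\emph{From now on, $H$ is a separable metrizable group that is not locally
precompact.} Explicitly, we fix a compatible right-invariant metric
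$d\le1$ on $H$ and assume that no ball is totally bounded. We write
$|g|=d(g,e)$, so that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. We also fix
finite sets $A_1\subset A_2\subset\dots$ with $e\in A_1$ whose union $D$
is dense in $H$, and a free ultrafilter $\mathfrak u$ on $\Nat$. The
symbol $\ulim$ denotes the limit along $\mathfrak u$ in the variable $j$.
An \emph{$H$-space} is a Tychonoff space with a jointly continuous action
of $H$.

A bounded continuous function $f$ on an $H$-space $X$ is \emph{uniform} if
\[
\osc_f(\eta)=\sup\{|f(vx)-f(x)|\mid x\in X,\ |v|\le\eta\}
\]
tends to $0$ with $\eta$. On a compact $H$-space, all continuous functions
are uniform, and uniform functions pull back along continuous equivariant
maps. Hence \emph{an $H$-space with more than one point is a Smirnov space
if all its uniform functions are constant.}

The hypothesis on $H$ enters only through the following lemma. Its proof
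is a counting argument in the spirit of B.~H.~Neumann's lemma on coverings
by cosets; for related statements on Polish groups,
see~\cite{Solecki00}.

\begin{lemma}\label{lem:escape}
For each $n\ge1$, there are a continuous function $\theta_n:H\to(0,1]$ and
elements $v_{n,j}\in H$ with $|v_{n,j}|\le2^{-n}$ such that
\begin{equation}\label{eq:escape}
d(a,a'v_{n,j})\ge\max\{\theta_n(a),\theta_n(a')\}
\quad\text{for all $j$ and all $a,a'\in A_j$.}
\end{equation}
\end{lemma}
\begin{proof}
Choose $h_1,h_2,\dots$ with $|h_l|\le2^{-n-1}$ whose mutual distances are
bounded away from $0$, and put
\[
\theta_n(g)=\tfrac12\inf_{l\ne m}d(gh_l,gh_m)
=\tfrac12\inf_{l\ne m}|gh_lh_m^{-1}g^{-1}| .
\]
This is positive because conjugation by $g$ is a homeomorphism fixing
$e$, and it is $1$-Lipschitz by right invariance.

We look for $v_{n,j}$ of the form $h_mh_l^{-1}$. Note that
$d(a,a'h_mh_l^{-1})=d(ah_l,a'h_m)$. Given $a$, $a'$, and $m$, this number
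is less than $\theta_n(a)$ for at most one $l$. Given $a$, $a'$, and $l$,
it is less than $\theta_n(a')$ for at most one $m$. So at most
$2N|A_j|^2$ of the $N^2$ pairs $(l,m)$ with $l,m\le N$ violate
(\ref{eq:escape}), and a suitable pair exists once $N>2|A_j|^2$.
\end{proof}

These data are fixed for the rest of the paper. Observe that
(\ref{eq:escape}) also holds for $v_{n,j}^{-1}$.

The group $H$ acts on real functions on $H$ by $(\gamma p)(g)=p(g\gamma)$.
With pointwise convergence, the set $P$ of $1$-Lipschitz functions
$H\to[0,1]$ is a compact metrizable $H$-space. Let $P_+\subset P$ consist
of the functions without zeros. We put
\[
\alpha_j(g)=d(g,A_j),\qquad \beta_{n,j}(g)=d(g,A_jv_{n,j}),
\]
\[
\chi_{n,j}=\frac{\alpha_j}{\alpha_j+\beta_{n,j}},\qquad
\delta_{n,j}=2^{-n-1}(\alpha_j+\beta_{n,j}).
\]
The finite sets $A_j$ and $A_jv_{n,j}$ are disjoint, so $\delta_{n,j}\in P$
is bounded away from $0$. Moreover, $\delta_{n,j}\le2^{-n}$. \emph{When
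$n$ is fixed, we often omit it from the notation.}

\begin{lemma}\label{lem:cutoff}
Fix $n\ge1$.
\begin{enumerate}
\item $|\chi_j(g)-\chi_j(h)|\le\min\{1,d(g,h)/\delta_j(g)\}$ for $g,h\in H$.
\item $\chi_j\to0$ and $v_j\chi_j\to1$ pointwise.
\item The functions $\ulim\delta_j$ and $\ulim v_j\delta_j$ belong to $P_+$.
\item For $b\in P_+$, there is a sequence $b_j\to b$ in $P_+$ such that
$\ulim v_jb_j\in P_+$. The same holds with $v_j^{-1}$ in place of $v_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i):} The numerator of $\chi_j(g)-\chi_j(h)$ over the common
denominator is
\[
(\alpha_j(g)-\alpha_j(h))\beta_j(h)+\alpha_j(h)(\beta_j(h)-\beta_j(g)).
\]
Hence $|\chi_j(g)-\chi_j(h)|\le d(g,h)/(\alpha_j(g)+\beta_j(g))$.

\emph{(ii), (iii):} We have $\beta_j(gv_j)=\alpha_j(g)\to0$. For $a\in
A_j$, (\ref{eq:escape}) gives $\beta_j(a)\ge\theta(a)$ and
$\alpha_j(av_j)\ge\theta(a)$. Approximating $g\in H$ by points of $D$, we
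obtain
\[
\liminf_j\beta_j(g)\ge\theta(g),\qquad
\liminf_j\alpha_j(gv_j)\ge\theta(g).
\]
Both claims follow.

\emph{(iv):} Put $b_j=\max\{b,\frac12(\alpha_j-\beta_j)\}$. By the limits
just computed, $b_j\to b$ and $\ulim v_jb_j\ge\theta/2$. The argument uses
only (\ref{eq:escape}), so it also applies to the sequence $(v_j^{-1})$.
\end{proof}

\begin{definition}
Let $X$ be an $H$-space, let $x,y\in X$, and let $n\ge1$.
\begin{enumerate}
\item An \emph{$n$-link} from $x$ to $y$ is a sequence $(z_j)$ in $X$ with
$\ulim z_j=x$ and $\ulim v_{n,j}z_j=y$.
\item An \emph{$n$-chain} consists of \emph{vertices} $c_{-n},\dots,c_n\in
X$ and, for all $k,l\in\{-n,\dots,n\}$ with $k$ even and $|k-l|=1$, an
$n$-link from $c_k$ to $c_l$. It is \emph{in} a subset of $X$ if all its
vertices and all terms of its links belong to that subset.
\item A \emph{bridge} from $x$ to $y$ consists of $n$-chains with vertices
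$c^n_k$, for $n$ in an infinite set $N$, with the following property. For
all neighbourhoods $U$ of $x$ and $U'$ of $y$, there is $K\ge1$ such that
\[
c^n_{-k}\in U\quad\text{and}\quad c^n_k\in U'
\qquad\text{whenever $n\in N$ and $K\le k\le n$.}
\]
\end{enumerate}
\end{definition}

A link remains a link if one of its terms is changed. Likewise, a bridge
remains a bridge if finitely many of its chains are replaced by other
chains, since $K$ may be increased.

\begin{proposition}\label{prop:bridge}
If there is a bridge from $x$ to $y$, then $f(x)=f(y)$ for every uniform
function $f$.
\end{proposition}
\begin{proof}
The values of $f$ at the two ends of an $n$-link differ by at most
$\osc_f(2^{-n})$. Given $\varepsilon>0$, choose $K$ such that
$|f(c^n_{-K})-f(x)|<\varepsilon$ and $|f(c^n_K)-f(y)|<\varepsilon$ for all
$n\ge K$ in $N$. Then
$|f(x)-f(y)|\le2\varepsilon+2K\osc_f(2^{-n})$. Now let $n\to\infty$.
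\end{proof}

\section{Spaces of Patterns}\label{sec:patterns}

Our next aim is an $H$-space in which any two points are joined by a
bridge. Its points are measure-valued functions on $H$. Such a function is
allowed to oscillate at a given scale only to the extent that it carries
mass reserved for that scale. The scales are drawn from an auxiliary
space, for which we shall make two different choices.

\begin{definition}\label{def:gauge}
A \emph{gauge space} is a separable metrizable $H$-space $B$ with a
continuous equivariant map $B\to P_+$, written $b\mapsto\delta_b$. It is
\emph{rich} if there are points $b_{n,j}\in B$, each lying in a compact
invariant subset of $B$, such that $\delta_{b_{n,j}}=\delta_{n,j}$ and
the limits
\[
b_n^-=\ulim b_{n,j},\qquad b_n^+=\ulim v_{n,j}b_{n,j}
\]
exist in $B$ for each $n$.
\end{definition}

\begin{example}\label{ex:plus}
With the identity map, $P_+$ is a rich gauge space. This follows from
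Lemma~\ref{lem:cutoff}~(iii), since the sets $\{b\in P\mid b\ge r\}$,
$r>0$, are compact and invariant.
\end{example}

\emph{For the remainder of this section, $B$ is a rich gauge space.} Let
$M(B)$ be the cone of finite non-negative Borel measures on $B$, with the
topology of weak convergence. We use the following standard facts
\cite[Chapter~8]{Bogachev07}. The space $M(B)$ is separable and
metrizable. The total variation distance $\|\mu-\nu\|$ is lower
semicontinuous. The measures of mass at most $R$ carried by a given
compact set form a compact set. Finally, the push-forward
$(\gamma,\mu)\mapsto\gamma_*\mu$ is jointly continuous, since $\gamma_*\mu$
is the image, under the action map, of the product of $\mu$ with the point
mass at $\gamma$.

For $g,h\in H$, define a bounded continuous function on $B$ by
\[
\omega_{g,h}(b)=\min\{1,d(g,h)/\delta_b(g)\}.
\]

\begin{definition}
A \emph{pattern} is a family $x=(x_g)_{g\in H}$ in $M(B)$ such that
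\begin{equation}\label{eq:pattern}
\|x_g-x_h\|\le\int\omega_{g,h}\,dx_k\qquad\text{for all $g,h,k\in H$.}
\end{equation}
The set $\Pat(B)$ of patterns carries the topology induced by $M(B)^H$,
and $H$ acts on it by $(\gamma x)_g=\gamma_*x_{g\gamma}$.
\end{definition}

The action is well defined because $\omega_{g,h}(\gamma
b)=\omega_{g\gamma,h\gamma}(b)$. Patterns are closed under sums and
non-negative multiples, and $\Pat(B)$ is closed in $M(B)^H$. Taking $k=g$
in (\ref{eq:pattern}), we see that $\|x_h\|\le2\|x_g\|$.

For $b\in B$, let $[b]$ be the pattern all of whose entries are the unit
point mass at $b$. The map $b\mapsto[b]$ is continuous and equivariant.
For a non-negative function $\sigma$ on $H$ and a pattern $x$, we write
$\sigma x$ for the family $(\sigma(g)x_g)_{g\in H}$; it need not be a
pattern.

\begin{proposition}\label{prop:continuous}
The restriction map $\Pat(B)\to M(B)^D$ is a topological embedding, and
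the action of $H$ is jointly continuous. Thus $\Pat(B)$ is a separable
metrizable $H$-space.
\end{proposition}
\begin{proof}
Let $(x^\iota)$ be a net of patterns that converges on $D$ to a pattern
$x$, and let $g^\iota\to g$ in $H$. We claim that
$x^\iota_{g^\iota}\to x_g$.

For $t>0$, put $w_t(b)=\min\{1,t/\delta_b(g)\}$. By (\ref{eq:pattern}),
every pattern $y$ satisfies $\|y_g-y_h\|\le\int w_t\,dy_e$ whenever
$d(g,h)\le t$. Given $\varepsilon>0$, dominated convergence yields $t$
with $\int w_t\,dx_e<\varepsilon$. Since $e\in D$, we eventually have
$\int w_t\,dx^\iota_e<\varepsilon$ as well. Pick $a\in D$ with $d(g,a)\le
t$. Then $\|x_a-x_g\|<\varepsilon$, and eventually
$\|x^\iota_{g^\iota}-x^\iota_a\|<2\varepsilon$. As $x^\iota_a\to x_a$ and
$\varepsilon$ is arbitrary, the claim follows.

The claim shows that restriction to $D$ is an embedding and that
$(g,x)\mapsto x_g$ is continuous. Hence
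$(\gamma,x)\mapsto\gamma_*x_{g\gamma}$ is continuous for each $g$.
\end{proof}

\begin{definition}
A pattern is \emph{tame} if all its entries are carried by one compact
invariant subset of $B$. We write $Z_0(B)$ for the set of tame patterns
and $Z(B)$ for its closure in $\Pat(B)$.
\end{definition}

Both sets are invariant convex cones. The space $Z(B)$ contains $0$ and
the patterns $[b_{n,j}]$, $[b_n^-]$, and $[b_n^+]$. Let $L\subset B$ be
compact and invariant. The patterns carried by $L$ whose entries have mass
at most $R$ form a compact invariant set, so \emph{every tame pattern has
compact orbit closure within $Z_0(B)$}. Moreover, the numbers
$\delta_b(g)=\delta_{gb}(e)$, for $b\in L$ and $g\in H$, are bounded away
from $0$.

We need two kinds of links. The first doubles or halves the mass that is
reserved for the $n$-th scale. The second uses a large reserve to pass
between two unrelated patterns.

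\begin{lemma}\label{lem:links}
Fix $n\ge1$.
\begin{enumerate}
\item If $s,s'>0$ and $\frac12\le s/s'\le2$, then there is an $n$-link in
$Z_0(B)$ from $s[b_n^-]$ to $s'[b_n^+]$.
\item Let $p$ and $p'$ be patterns whose entries have mass at most $R$ and
are carried by a compact invariant set $L$ such that $\delta_b\ge2^{-n}$
for all $b\in L$. Then there is an $n$-link in $Z_0(B)$ from
$p+3R[b_n^-]$ to $p'+3R[b_n^+]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $b_j=b_{n,j}$. By Lemma~\ref{lem:cutoff}~(i),
$|\chi_j(g)-\chi_j(h)|\le\omega_{g,h}(b_j)$.

\emph{(i):} Put $\sigma_j=(1-\chi_j)s+\chi_js'$ and $z_j=\sigma_j[b_j]$.
Since $|s-s'|\le\min\{s,s'\}$, we have
\[
|\sigma_j(g)-\sigma_j(h)|\le|s-s'|\,\omega_{g,h}(b_j)
\le\sigma_j(k)\,\omega_{g,h}(b_j)
\]
for all $g,h,k$. So $z_j$ is a tame pattern. Now
$v_jz_j=(v_j\sigma_j)[v_jb_j]$, and by Lemma~\ref{lem:cutoff}~(ii),
$\sigma_j\to s$ and $v_j\sigma_j\to s'$.

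\emph{(ii):} Put $q=v_j^{-1}p'$ and
\[
z_j=(1-\chi_j)p+\chi_jq+3R[b_j].
\]
Since $\delta_j\le2^{-n}$, we have $\omega_{g,h}\le\omega_{g,h}(b_j)$ on
$L$. Hence both $\|p_g-p_h\|$ and $\|q_g-q_h\|$ are at most
$R\,\omega_{g,h}(b_j)$. The difference $(z_j)_g-(z_j)_h$ equals
\[
(1-\chi_j(g))(p_g-p_h)+\chi_j(g)(q_g-q_h)+(\chi_j(g)-\chi_j(h))(q_h-p_h),
\]
so its norm is at most $3R\,\omega_{g,h}(b_j)$. For every $k$, this is the
contribution of the summand $3R[b_j]$ to $\int\omega_{g,h}\,d(z_j)_k$.
Thus $z_j$ is a tame pattern. Finally,
\[
v_jz_j=(1-v_j\chi_j)(v_jp)+(v_j\chi_j)p'+3R[v_jb_j].
\]
The entries of $q$ and $v_jp$ have mass at most $R$, so
Lemma~\ref{lem:cutoff}~(ii) gives the required limits.
\end{proof}

\begin{theorem}\label{thm:bridges}
Any two points of $Z(B)$ are joined by a bridge, indexed by all $n\ge1$,
whose links lie in $Z_0(B)$ and whose vertices have the form
$p+s[b_n^\pm]$ with $p\in Z_0(B)$ and $s>0$.
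\end{theorem}

By Proposition~\ref{prop:bridge}, this has the following consequence.

\begin{corollary}\label{cor:smirnov}
All uniform functions on $Z(B)$ are constant, so $Z(B)$ is a Smirnov
space.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:bridges}]
Let $x,y\in Z(B)$, and choose tame patterns $x^n\to x$ and $y^n\to y$. By
repeating terms and starting with zeros if necessary, we can assume that
$x^n$ and $y^n$ are carried by a compact invariant set $L_n$ on which
$\delta_b\ge2^{-n}$. The masses $\|x^n_e\|$ and $\|y^n_e\|$ converge.
Hence there is $R>0$, \emph{independent of $n$}, that bounds the masses of
all entries of all $x^n$ and $y^n$.

Fix $n$. We define tame patterns $p_{-n},\dots,p_n$. Start with
$p_{-n}=x^n$ and $p_n=y^n$, and work inwards from both ends until $p_0$
and $p_1$ are reached. Let $k$ be even, $|k-l|=1$, and $(k,l)\ne(0,1)$. If
$p_k$ is the one of $p_k,p_l$ that is already defined, put $p_l=\ulim
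v_jp_k$. Otherwise, put $p_k=\ulim v_j^{-1}p_l$. These limits exist by
compactness of orbit closures. In either case, there is an $n$-link in
$Z_0(B)$ from $p_k$ to $p_l$, namely the constant sequence $(p_k)$ or the
sequence $(v_j^{-1}p_l)$, respectively. All the $p_k$ are carried by $L_n$
and have entries of mass at most $R$.

Put $m_k=3R\cdot2^k$ for $k\le0$ and $m_k=3R\cdot2^{1-k}$ for $k\ge1$, and
let
\[
c^n_k=\begin{cases}p_k+m_k[b_n^-]&\text{if $k$ is even,}\\
p_k+m_k[b_n^+]&\text{if $k$ is odd.}\end{cases}
\]
Lemma~\ref{lem:links}~(ii) provides a link from $c^n_0$ to $c^n_1$. The
other links are obtained by adding the links of
Lemma~\ref{lem:links}~(i), term by term, to those between the $p_k$. We
have thus constructed an $n$-chain.

It remains to check the condition on neighbourhoods. For $k\le0$, the
pattern $p_k$ lies in the closure of $\{\gamma x^n\mid|\gamma|\le
n2^{-n}\}$, as one sees by induction on the number of steps. Since the
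action is continuous and $Z(B)$ is regular, it follows that $p_k\to x$ as
$n\to\infty$, uniformly in $k\le0$. Moreover, each entry of $c^n_k$
differs from that of $p_k$ by $m_k\le6R\cdot2^{-|k|}$ in total variation.
Hence, given a neighbourhood $U$ of $x$, we have $c^n_{-k}\in U$ whenever
$K\le k\le n$, provided that $K$ is large enough. The argument for $y$ is
the same.
\end{proof}

\section{Transitive Actions}\label{sec:transitive}

We can now carry out the globalization. \emph{In this section, $B=P_+$}
(cf.\ Example~\ref{ex:plus}), and $Z=Z(P_+)$. The labels will be taken
from the set
\[
C=\Bigl\{p+\sum_{m=1}^r\lambda_m[b_m]\Bigm| p\in Z_0(P_+),\ r\ge0,\
\lambda_m\ge0,\ b_m\in P_+\Bigr\}.
\]
For $\lambda\ge0$, let $C_\lambda\subset C$ consist of the sums
$\sum\lambda_m[b_m]$ with $\sum\lambda_m=\lambda$. All these sets are
invariant, and the $C_\lambda$ are pairwise disjoint. We have $C\subset
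Z$, because $b\in P_+$ is the limit of the functions $\max\{b,1/N\}$. The
bridges of Theorem~\ref{thm:bridges} are in $C$.

For $n\ge1$, let $I_n$ be the set of positions in an $n$-chain. It has one
element for each vertex and one for each term of each link, so that an
$n$-chain in $X$ is a map $I_n\to X$. We put $I_0=\{0\}$, and by a
$0$-chain we mean any map on $I_0$. From now on, the set $I$ of
Section~\ref{sec:labellings} is the disjoint union of the $I_n$, $n\ge0$.
We fix pairs
\[
(\gamma_n,i_n)\in D\times(I_0\cup\dots\cup I_{n-1}),\qquad n\ge1,
\]
in such a way that each element of $D\times I$ occurs infinitely often.

\begin{definition}
A map $\varphi$ from $I$ to an $H$-space is \emph{admissible} if
\begin{enumerate}
\item each restriction $\varphi|_{I_n}$ is an $n$-chain, and
\item for each $(\gamma,i)\in D\times I$, the chains $\varphi|_{I_n}$ with
$(\gamma_n,i_n)=(\gamma,i)$ form a bridge from $\varphi(0)$ to
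$\gamma\varphi(i)$.
\end{enumerate}
We denote by $\Adm$ the set of admissible maps $I\to C$.
\end{definition}

A map into a product of $H$-spaces is admissible iff all its components
are, since a basic neighbourhood restricts only finitely many components.

\begin{lemma}\label{lem:start}
Let $n\ge0$, $i\in I_n$, and $x\in C$. Then there is an $n$-chain in $C$
with value $x$ at $i$. If $x\in C_\lambda$, the chain can be chosen in
$C_\lambda$.
\end{lemma}
\begin{proof}
We can assume $n\ge1$. Write $x=p+\sum\lambda_m[b_m]$, with $p=0$ if $x\in
C_\lambda$. Choose $b_{m}^j\to b_m$ as in Lemma~\ref{lem:cutoff}~(iv), and
put $z_j=p+\sum\lambda_m[b_m^j]$. Then $z_j\to x$. The limit $\ulim
v_jz_j$ exists in $C$, because $\ulim v_jp$ exists and is tame. Thus there
is an $n$-link in $C$ from $x$ to a point of $C$.

In the same way, we find $z'_j\to x$ in $C$ such that $\ulim v_j^{-1}z'_j$
exists in $C$. Then $(v_j^{-1}z'_j)$ is an $n$-link in $C$ from a point of
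$C$ to $x$. If $x\in C_\lambda$, then both links and their ends lie in
$C_\lambda$.

If $i$ is the position of a vertex, place $x$ there and extend the chain
in both directions by such links. Otherwise, build a chain in this way
with $x$ at some vertex, and then change the term at position $i$ to $x$.
\end{proof}

\begin{proposition}\label{prop:flexible}
The set $\Adm$ is flexible, and the family $(C_\lambda)$ is separating for
$\Adm$.
\end{proposition}
\begin{proof}
We first show that \emph{any choice of $n$-chains in $C$ for finitely many
$n\ge0$ extends to an element of $\Adm$.} Choose $\varphi(0)\in C$
arbitrarily if it is not prescribed. For each pair of points of $C$, fix a
bridge as in Theorem~\ref{thm:bridges}. By recursion on the $n$ for which
no chain is prescribed, let $\varphi|_{I_n}$ be the $n$-th chain of the
bridge from $\varphi(0)$ to $\gamma_n\varphi(i_n)$. The value
$\varphi(i_n)$ is already defined at that point. The resulting map is
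admissible, since finitely many exceptional chains do not affect a bridge.

Together with Lemma~\ref{lem:start}, this proves flexibility. It also
proves Definition~\ref{def:separating}~(i): prescribe chains in
$C_\lambda$ on the sets $I_n$ that contain $i$ and $i'$, with value $x$ at
$i$.

For Definition~\ref{def:separating}~(ii), let $i\in I_n$ and $i'\in
I_{n'}$ be distinct. If $n\ne n'$, prescribe an $n$-chain in $C_1$ and an
$n'$-chain in $C_2$. If $n=n'$ and one of $i,i'$ is the position of a term
of a link, take a chain in $C_1$ and change that term to $0\in C_0$. In
the remaining case, $i$ and $i'$ are positions of vertices of the same
chain. By Lemma~\ref{lem:links}~(i), there is an $n$-chain in $C$ whose
$k$-th vertex is $2^k[b_n^-]$ for even $k$ and $2^k[b_n^+]$ for odd $k$.
Its vertices lie in pairwise different sets $C_\lambda$.
\end{proof}

The main result follows. As before, $F$ is discrete.

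\begin{theorem}\label{thm:transitive}
Let $H$ be a separable metrizable group that is not locally precompact,
and let $F$ be the free group of countably infinite rank. Then $H\times F$
acts continuously, freely, and transitively on a separable metrizable
space $Y$ on which all $H$-uniform functions are constant. In particular,
$Y$ is a Smirnov space both for $H\times F$ and for $H$.
\end{theorem}
\begin{proof}
For $w\in F\setminus\{e\}$, let $\xi_w$ be an $\Adm$-labelling as in
Proposition~\ref{prop:separate}. The function $b_*(g)=(1+|g|)/2$ belongs
to $P_+$ and attains its minimum only at $e$, so its stabilizer in $H$ is
trivial. By Proposition~\ref{prop:label}, there is an $\Adm$-labelling
$\xi_e$ with $\xi_e(e)=[b_*]$.

Let $W=Z^F$, with the diagonal action of $H$, and define $\zeta\in W^F$ by
$\zeta(u)=(\xi_w(u))_{w\in F}$. The group $H\times F$ acts continuously on
the separable metrizable space $W^F$ by
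\[
((g,w)\eta)(u)=g\,\eta(uw).
\]
Let $Y$ be the orbit of $\zeta$, with the subspace topology.

\emph{The action on $Y$ is free.} If $(g,w)\zeta=\zeta$, then
$g\,\xi_w(uw)=\xi_w(u)$ for all $u\in F$. Since the sets $C_\lambda$ are
invariant and disjoint, the choice of $\xi_w$ forces $w=e$. But then
$g[b_*]=[b_*]$, so $g=e$.

\emph{Uniform functions are constant.} For $u\in F$, consider the map
\[
I\to Y,\qquad i\mapsto(e,us_i)\zeta .
\]
Its components are the maps $i\mapsto\xi_w(u'us_i)$, where $u',w\in F$.
These are admissible because the $\xi_w$ are labellings. Hence the map is
admissible as a map into $W^F$, and therefore as a map into the invariant
subspace $Y$. So for all $\gamma\in D$ and $i\in I$, there is a bridge
\emph{within $Y$} from $(e,u)\zeta$ to $(\gamma,us_i)\zeta$. If $f$ is an
$H$-uniform function on $Y$, Proposition~\ref{prop:bridge} gives
\[
f((e,u)\zeta)=f((\gamma,us_i)\zeta)\qquad(u\in F,\ \gamma\in D,\ i\in I).
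\]
By continuity, this holds for all $\gamma\in H$. Taking $i=0$, we see that
$f$ is constant on each $H$-orbit. Taking $\gamma=e$, we see that
$f((e,u)\zeta)$ does not depend on $u$, since the $s_i$ generate $F$.
\end{proof}

\begin{corollary}\label{cor:rationals}
There is a countable metrizable group with a continuous, free, and
transitive action on the space of rationals whose only equivariant
compactification is a point.
\end{corollary}
\begin{proof}
Let $H$ be the group of finitely supported sequences in $\Int^\Nat$, with
the topology of pointwise convergence. Every neighbourhood of the identity
contains an infinite discrete subgroup, so Theorem~\ref{thm:transitive}
applies. The space $Y$ is countable and metrizable. It has no isolated
points, since $H$ is not discrete and acts freely. By Sierpi\'nski's
theorem, $Y$ is homeomorphic to the rationals.
\end{proof}

The failure of compactifiability passes to larger groups.

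\begin{corollary}\label{cor:induced}
Let $G$ be a separable metrizable group that contains a closed copy of
$H\times F$, with $H$ as in Theorem~\ref{thm:transitive}. Then $G$ acts
continuously, freely, and transitively on a separable metrizable space
that is not compactifiable.
\end{corollary}
\begin{proof}
We use the usual twisted product. Put $L=H\times F$, and let $T$ be the
quotient of $G\times Y$ under the identifications $(g,y)\sim(gl^{-1},ly)$,
$l\in L$. The quotient map $q$ is open. Hence $T$ is second countable, and
the action of $G$ on the first factor induces a continuous action on $T$.
This action is free and transitive because that of $L$ on $Y$ is. The
equivalence classes are closed, so $T$ is a $T_1$-space.

Let $V$ be a symmetric open neighbourhood of $e$ in $G$, and let $U\subset
Y$ be open. Then
\[
q(V\times U)\cap q(\{e\}\times Y)=q(\{e\}\times(V\cap L)U).
\]
By continuity of the action on $Y$, it follows that $y\mapsto q(e,y)$ is
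an $L$-equivariant embedding. Thus $T$ is not compactifiable.

It remains to show that $T$ is regular. Let $q(g,y)$ be in the closure of
$q(V\times U)$. Since $q$ is open, there are $(g_m,y_m)\to(g,y)$ and
$l_m\in L$ with $g_ml_m^{-1}\in V$ and $l_my_m\in U$. We may assume that
$g_m\in Vg$ for all $m$. Then $gl_m^{-1}\in V^2$, so $l_1l_m^{-1}\in V^4$
and $l_1y_m\in(V^4\cap L)U$. Hence
\[
q(g,y)=q(gl_1^{-1},l_1y)\in q\bigl(V^2\times\overline{(V^4\cap L)U}\bigr).
\]
For $y_0\in Y$, suitable choices of $V$ and $U\ni y_0$ put the right hand
side inside any given neighbourhood of $q(e,y_0)$. So $T$ is regular at
this point, and hence everywhere by transitivity.
\end{proof}

\begin{example}
The Polish group $\Int^\Nat\times F$ has a base of open subgroups at the
identity, so it is isomorphic to a closed subgroup of the infinite
symmetric group $S_\infty$. Thus Corollary~\ref{cor:induced} applies to
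$S_\infty$, to the unitary group of $\ell_2$ with the strong topology, and
to every universal Polish group.
\end{example}

\section{Actions on Polish Spaces}\label{sec:polish}

The space $Z(P_+)$ was convenient because chains can be started anywhere
in its subset $C$, but we have no reason to expect it to be completely
metrizable. To obtain a Polish Smirnov space, we shall use a gauge space
that contains little more than Definition~\ref{def:gauge} requires.

\emph{In this section, $H$ is Polish.} For such groups, our standing
hypothesis says precisely that $H$ is not locally compact. Indeed, a
locally precompact group is dense in a locally compact
group~\cite{Weil37}, and a Polish subgroup of a Hausdorff group is closed.

\begin{lemma}\label{lem:polishgauge}
There is a rich gauge space which is a Polish space.
\end{lemma}
\begin{proof}
Fix $n$. Let $H$ act on the compact metrizable space $Q=P\times
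P\times[0,1]$, trivially on the last factor. Put
\[
\tau(g)=\max\{0,\theta(e)-|g|\},\qquad
\psi_j=\max\{\tau,v_j^{-1}\tau\}.
\]
By (\ref{eq:escape}), both $v_j\tau$ and $v_j^{-1}\tau$ vanish on $A_j$.
Hence $\psi_j\to\tau$ and $v_j\psi_j\to\tau$ in $P$. Put
$r_j=\min\{1/j,\inf\delta_j\}>0$ and $b_j=(\delta_j,\psi_j,r_j)$. The
limits $b^-=\ulim b_j$ and $b^+=\ulim v_jb_j$ have the form
$(\delta^\pm,\tau,0)$, where $\delta^\pm\in P_+$ by
Lemma~\ref{lem:cutoff}~(iii). Let
\[
B_n=\{(\delta,\psi,r)\in Q\mid r>0,\ \delta\ge r\}\ \cup\ Hb^-\ \cup\ Hb^+ .
\]
With the first projection, $B_n$ is a gauge space. The point $b_j$ lies in
the compact invariant subset of $B_n$ given by $r=r_j$.

The first set in the union is locally closed in $Q$. The maps
$\gamma\mapsto\gamma b^\pm$ are embeddings: if
$\gamma_m\tau\to\gamma\tau$, then evaluation at $\gamma^{-1}$ gives
$\tau(\gamma^{-1}\gamma_m)\to\tau(e)$, and hence $\gamma_m\to\gamma$. So
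the two orbits are Polish, and therefore $G_\delta$ in $Q$. Thus $B_n$ is
$G_\delta$ in $Q$. The topological sum of the $B_n$ has the required
properties.
\end{proof}

\begin{lemma}\label{lem:closed}
For every rich gauge space $B$, the image of $\Pat(B)$ in $M(B)^D$ is
closed.
\end{lemma}
\begin{proof}
A family $(x_a)_{a\in D}$ in the closure of the image satisfies
(\ref{eq:pattern}) for $g,h,k\in D$. Let $g\in H$. As $a,a'\in D$ tend to
$g$, we have $\omega_{a,a'}(b)\to0$ for each $b$, since $\delta_b$ is
continuous and positive at $g$. By dominated convergence,
\[
\|x_a-x_{a'}\|\le\int\omega_{a,a'}\,dx_e\to0 .
\]
So $a\mapsto x_a$ extends to a map $H\to M(B)$ that is continuous in total
variation. Both sides of (\ref{eq:pattern}) are then continuous in
$(g,h,k)$, so the extension is a pattern.
\end{proof}

We use two known results to identify the resulting space. First, if $B$ is
a complete separable metric space, then the bounded Lipschitz norm on
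signed measures induces the weak topology on $M(B)$ and makes $M(B)$
complete \cite[Chapter~8]{Bogachev07}. Second, a closed convex subset of a
separable Fr\'echet space is homeomorphic to $\ell_2$ if it is not locally
compact (Dobrowolski and Toru\'nczyk~\cite{DT81}; see also~\cite{BC11}).

\begin{theorem}\label{thm:hilbert}
Every Polish group that is not locally compact has a Smirnov space
homeomorphic to $\ell_2$.
\end{theorem}
\begin{proof}
Take $B$ as in Lemma~\ref{lem:polishgauge}. By
Corollary~\ref{cor:smirnov}, $Z(B)$ is a Smirnov space. By the first
result quoted above, $M(B)$ is a closed convex subset of a separable
Banach space $E$. By Proposition~\ref{prop:continuous} and
Lemma~\ref{lem:closed}, $Z(B)$ is then homeomorphic to a closed convex
subset of $E^D$. It is not locally compact: otherwise it would carry a
non-constant continuous function with compact support, and such functions
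are uniform. The second result now applies.
\end{proof}

For Polish groups, our results combine into a characterization of local
compactness.

\begin{theorem}
For an arbitrary Polish group $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is not locally compact.
\item $H$ has a Smirnov space homeomorphic to $\ell_2$.
\item The Polish group $H\times F$ acts freely and transitively on a
separable metrizable Smirnov space.
\item Some Polish group that contains $H$ as an open subgroup has a
continuous transitive action on a Tychonoff space that is not
compactifiable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:hilbert} and~\ref{thm:transitive}, (i) implies (ii)
and (iii). Clearly, (iii) implies (iv). If $H$ is locally compact, then so
is every group that contains it as an open subgroup, and all Tychonoff
spaces for these groups are compactifiable~\cite{deVries78}. So each of
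(ii) and (iv) implies (i).
\end{proof}

\begin{remark}
The properties in (ii) and (iii) cannot be achieved by a single space. By
the Effros theorem in the form given in~\cite{vanMill04}, a non-meagre
metrizable space with a transitive continuous action of a Polish group is
a coset space, and hence compactifiable. In particular, the space in (iii)
is meagre in itself.
\end{remark}

\section{Conclusion and Outlook}

Transitivity turns out to give no protection against the failure of
equivariant compactification, even if the acting group is Polish and all
stabilizers are trivial. Among Polish groups, local compactness is the
only local condition that excludes such actions, and it is also the only
obstacle to the existence of a Polish Smirnov space. Confluence reduced
the construction of a transitive space to the problem of realizing one
configuration with one prescribed value, and this problem could be solved
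in a cone of patterns.

We have not shown that the discrete factor $F$ can be omitted. It remains
open whether every Polish group that is not locally compact acts
transitively on a Smirnov space. Corollary~\ref{cor:induced} gives
transitive non-compactifiable actions for many groups, but it does not
apply to abelian ones such as $\Int^\Nat$ or $\ell_2$. For these, one
would have to replace $F$ by a commutative group, and hence the recursion
of Section~\ref{sec:labellings} by one that respects commutation
relations.

\end{document}
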